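\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Shrinking maps between Dunkl cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dunkl system is a weighted complex hyperplane arrangement with a one-parameter family of flat connections. For the braid arrangement and the other reflection arrangements, these connections carry flat K\"ahler cone metrics, whose unit spheres are spherical cone-manifolds. We show that these spheres shrink when their singular curvatures are scaled up: each maps onto every later one by a $1$-Lipschitz homeomorphism with constant Jacobian. In particular, each is the image of the round sphere under such a map, and every Laplace eigenvalue is monotone along the family. The proof rests on a Riesz representation of the metric along complex lines.
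\end{abstract}
\maketitle

\section{Introduction}

A polynomial $p$ of degree $d$ with distinct roots, together with a number $0<\mu<1/d$, defines a cone metric $|p(t)|^{-2\mu}|dt|^2$ on the plane. The area that this metric loses to its cone points makes the space of monic centered polynomials into a flat K\"ahler cone. The unit sphere of this cone belongs to the spherical counterpart of the moduli spaces of Deligne--Mostow and Thurston \cite{DM,Th}. Couwenberg, Heckman and Looijenga \cite{CHL} constructed such families for all finite unitary reflection groups.

At $\mu=0$ the sphere is round. As $\mu$ grows it acquires positive curvature along the discriminant, and its volume goes down. Does it become smaller in every respect? The identity map is of no use here, since it is not even Lipschitz. The question is a singular case of a conjecture of E.~Milman \cite{Mi}, which asks for a contraction with constant Jacobian from the round sphere onto any sphere of larger Ricci curvature.

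The purpose of this paper is to answer the question for all of these families, in every dimension and over the whole spherical range of the parameter. The results are Theorem~\ref{main} and Corollary~\ref{spheres}. We prove nothing about Milman's conjecture for smooth metrics.

The maps come from a flow. A single quadratic form measures the strain of this flow, and the main work is to show that the form has norm at most one.

\section{Dunkl cones and their basic properties}

Let $V$ be a Hermitian vector space of dimension $n\ge2$, and let $\HH$ be an essential, irreducible, finite arrangement of linear hyperplanes, with complement $V^\circ$. For $H\in\HH$, choose a linear equation $\ell_H$, and write $P_H$ for the orthogonal projection onto $H^\perp$. Suppose we are given weights $c_H>0$ with
\[
\sum_H c_HP_H=\Id .
\]
Then $c_H<1$, since $c_H=1$ would make $H$ orthogonal to all the other hyperplanes.

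We identify real tangent vectors with elements of $V$. At a point $z\in V^\circ$ they can be multiplied:
\[
X\circ Y=\sum_H c_H\,\frac{\ell_H(X)}{\ell_H(z)}\,P_HY .
\]
This product is commutative, and its unit is the vector field $E(z)=z$. For $0<a\le1$ define a torsion-free holomorphic connection by
\[
\nabla^a_XY=\partial_XY-(1-a)\,X\circ Y .
\]
Its exponent along $H$ is $\kappa_H=(1-a)c_H$.

\begin{definition}
A \emph{family of Dunkl cones} consists of these data together with positive definite Hermitian metrics $h_a$ on $V^\circ$, smooth in $a\in(0,1]$, such that $\nabla^a$ is flat, $h_a$ is parallel for $\nabla^a$, and $h_1$ is the given inner product.
\end{definition}

\begin{example}
By \cite[\S3]{CHL}, there is such a family in each of the following cases.
\begin{itemize}
\item[i.] $\HH$ is the set of mirrors of an irreducible finite unitary reflection group, and the weights are invariant under the group.
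\item[ii.] $\HH$ is the braid arrangement $\{z_i=z_j\}$ in $\{\sum m_jz_j=0\}$, where $m_j>0$ and $\sum m_j=1$. The inner product is $\sum m_j|z_j|^2$, and $c_{ij}=m_i+m_j$.
\end{itemize}
The polynomials of the introduction correspond to $m_j=1/d$ and $a=1-d\mu$.
\end{example}

We fix a family from now on, and often drop the index $a$. Hermitian forms are linear in the first variable, $g=\re h$ is the Riemannian metric, and a dot means $\partial/\partial a$.

Since $\nabla_XE=aX$, the field $w=E/a$ is the position vector in suitable local flat coordinates. Put $\rho=h(w,w)$. Writing $\partial\db f$ for the Levi form of $f$, we have
\begin{equation}\label{rho}
\partial\rho(X)=\tfrac1a\,h(X,E),\qquad \partial\db\rho=h,\qquad \nabla\partial\rho=0 .
\end{equation}
For a constant field $X$ we have $\nabla_EX=(a-1)X$. So the matrix of $h$ at $\lambda z$ is $|\lambda|^{2a-2}$ times its matrix at $z$, and $\rho(\lambda z)=|\lambda|^{2a}\rho(z)$.

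The metric completion of $(V^\circ,g_a)$ is $V$, and it is a cone with radius function $\sqrt\rho$ (Theorem~\ref{dbp}). Its unit sphere $\Sigma_a=\{\rho_a=1\}$ is homeomorphic to $S^{2n-1}$. It has curvature $1$ off the hyperplanes and cone angle $2\pi(1-\kappa_H)$ along $H$.

\begin{definition}
The \emph{strain form} is the symmetric complex bilinear form
\[
B(X,Y)=h(X\circ Y,E).
\]
\end{definition}

By \eqref{rho}, a constant field $X$ satisfies
\begin{equation}\label{second}
\partial_X\partial_X\rho=\partial\rho(\nabla_XX)=-\frac{1-a}{a}\,B(X,X).
\end{equation}

\section{The radius function along a line}

How large can the strain form be? The function $f(x)=|x-y|^{2a}$ of one complex variable satisfies $|f_{xx}|=\frac{1-a}{a}f_{x\bar x}$. We will see that along a complex line, the second derivatives of $\rho$ are positive superpositions of those of such functions.

In this section $0<a<1$. Fix $z,X\in V^\circ$ such that the numbers $x_H=-\ell_H(z)/\ell_H(X)$ are distinct; for given $z$, such $X$ are dense. Let $M(x)$ be the matrix of $h$ at $z+xX$, and regard $\rho$ as a function of $x$. Put
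\[
u(x)=X^*M(x)X=\rho_{x\bar x},\qquad A(x)=\sum_H\frac{\kappa_HP_H}{x-x_H}.
\]
Then $\partial M=-MA$. By Lemma~\ref{normal}, near $x_H$ we have
\begin{equation}\label{near}
C^{-1}\Id\le M\le C|x-x_H|^{-2\kappa_H}\Id,\qquad
\rho=f_1+|x-x_H|^{2-2\kappa_H}f_2,
\end{equation}
with $f_1,f_2$ smooth. Near infinity we write $z+xX=x(X+z/x)$ and use homogeneity to get
\begin{equation}\label{far}
C^{-1}|x|^{2a-2}\Id\le M\le C|x|^{2a-2}\Id,\qquad \rho_{xx}=O(|x|^{2a-2}).
\end{equation}

Integrals over regions of $\C$ are taken with respect to area. Let
\[
\Lambda f(y)=\lim_{\epsilon\to0}\int_{|x-y|>\epsilon}\frac{f(y)-f(x)}{|x-y|^{2+2a}} .
\]
This operator is a positive multiple of the fractional Laplacian $(-\Delta)^a$.

\begin{proposition}\label{super}
$\Lambda u(y)\ge0$ for every $y$ other than the points $x_H$.
\end{proposition}

\begin{proof}
Let $U$ be the plane with $y$ and the $x_H$ removed. For functions $s,t:U\to V$ put
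\[
\langle s,t\rangle=|x-y|^{-2a}\,t^*Ms,\qquad Ds=\partial s-As-\frac{a\,s}{x-y},
\]
and write $|s|^2=\langle s,s\rangle$ and $\|s\|^2=\int|s|^2$. On $U$ we have $D\db=\db D$ and
\begin{equation}\label{leibniz}
\partial\langle s,t\rangle=\langle Ds,t\rangle+\langle s,\db t\rangle,\qquad
\db\langle s,t\rangle=\langle\db s,t\rangle+\langle s,Dt\rangle .
\end{equation}
Integrating by parts twice gives $\|Ds\|=\|\db s\|$ for $s\in C_c^\infty(U,V)$.

First we check that the functions $Ds$ with $s\in C_c^\infty(U,V)$ are dense among the functions of finite norm. If $t$ is orthogonal to all of them, then $t$ is holomorphic on $U$, by \eqref{leibniz}. By \eqref{near} it is locally square integrable in the ordinary sense, so it is entire. By \eqref{far} it is square integrable near infinity with weight $|x|^{-2}$. Hence $t=0$. This is the step that dictates the exponent $a$.

Now let $\omega=X/(x-y)$, so that $|\omega|^2=u(x)|x-y|^{-2-2a}$. Near $y$, the equation $Ds_0=\omega$ reads
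\[
(x-y)s_0'-as_0-(x-y)As_0=X .
\]
Since $a$ is not an integer, it has a holomorphic solution, and $s_0(y)=-X/a$. Let $\sigma=\chi s_0$, where $\chi$ is a cutoff function with small support that equals $1$ near $y$. Put
\[
\alpha=\omega-D\sigma,\qquad \beta=\db\sigma .
\]
Both vanish near $y$, and both have finite norm by \eqref{near} and \eqref{far}. We have $\db\alpha=-D\beta$, so for $s\in C_c^\infty(U,V)$,
\[
\Bigl|\int\langle\alpha,Ds\rangle\Bigr|=\Bigl|\int\langle D\beta,s\rangle\Bigr|
=\Bigl|\int\langle\beta,\db s\rangle\Bigr|\le\|\beta\|\,\|Ds\| .
\]
By density, $\|\alpha\|\le\|\beta\|$.

It remains to compute the difference of the squares. By \eqref{leibniz},
\[
|\alpha|^2-|\beta|^2-|\omega|^2=\re\bigl(\partial\langle\sigma,D\sigma-2\omega\rangle-\db\langle\sigma,\db\sigma\rangle\bigr).
\]
Near $y$ we have $\langle\sigma,\db\sigma\rangle=0$ and $\langle\sigma,D\sigma-2\omega\rangle=-\db|\sigma|^2$. Let $m(\epsilon)$ be the mean of $|\sigma|^2$ over the circle $|x-y|=\epsilon$. For small $\epsilon$, Green's formula gives
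\[
\|\alpha\|^2-\|\beta\|^2-\int_{|x-y|>\epsilon}|\omega|^2=\frac{\pi\epsilon}{2}\,m'(\epsilon).
\]
Now $\epsilon^{2a}m(\epsilon)$ is the circular mean of a smooth function whose value at $y$ is $u(y)/a^2$. So the right side equals
\[
-\frac\pi a\,u(y)\epsilon^{-2a}+O(\epsilon^{2-2a})
=-\int_{|x-y|>\epsilon}\frac{u(y)}{|x-y|^{2+2a}}+O(\epsilon^{2-2a}).
\]
Letting $\epsilon\to0$, we find $\Lambda u(y)=\|\beta\|^2-\|\alpha\|^2\ge0$.
\end{proof}

The singularities of $u$ are too mild to spoil this positivity, because $\kappa_H<1-a$. The next lemma is a form of the Riesz decomposition; its proof is in Appendix~\ref{appB}.

\begin{lemma}\label{riesz}
There is a positive measure $\nu$ on $\C$ such that, for almost every $x$,
\[
u(x)=a^2\int|x-y|^{2a-2}\,d\nu(y).
\]
\end{lemma}

\begin{theorem}\label{strain}
For $0<a\le1$, every tangent vector $X$ to $V^\circ$ satisfies
\[
|B(X,X)|\le h(X,X).
\]
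\end{theorem}

\begin{proof}
By continuity we may assume that $a<1$ and that $z,X$ are as above. Put
\[
q(x)=a(a-1)\int\frac{|x-y|^{2a}}{(x-y)^2}\,d\nu(y),
\]
so that $|q|\le\frac{1-a}{a}u$ almost everywhere. For each $y$, the function $f=|x-y|^{2a}$ lies in $W^{2,1}_{\rm loc}$, and so $\db f_{xx}=\partial f_{x\bar x}$ as distributions on $\C$. Integrating against $\nu$ gives $\db q=\partial u$. By \eqref{near}, $\rho$ also lies in $W^{2,1}_{\rm loc}$, so $\db\rho_{xx}=\partial u$ as well.

Thus $\rho_{xx}-q$ agrees almost everywhere with an entire function. By \eqref{far} this function tends to zero at infinity, so it vanishes. Therefore $|\rho_{xx}|\le\frac{1-a}{a}u$ almost everywhere, and by continuity at $x=0$. Now apply \eqref{second}.
\end{proof}

\section{Generating maps from the radius function}

Consider the time-dependent vector field
\[
\xi=-\tfrac14\grad\dot\rho
\]
on $V^\circ$, where $a$ plays the role of time. We write $\DD=\partial_a+L_\xi$ for the derivative of a tensor along its flow. Let $\Omega$ be the K\"ahler form of $h$, and let $K$ be the $h$-self-adjoint operator defined by $\dot h(X,Y)=h(KX,Y)$. Differentiating the first identity in \eqref{rho} gives
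\begin{equation}\label{xi}
\xi=\frac{E-aKE}{2a^2}.
\end{equation}

\begin{proposition}\label{flow}
We have
\[
\DD g=-\tfrac1a\re B,\qquad \DD\Omega=0,\qquad \DD(a\rho)=0 .
\]
In particular, $-g/a\le\DD g\le g/a$.
\end{proposition}

\begin{proof}
The $a$-derivative of $\nabla^a_XY$ is $X\circ Y$. Differentiating the last two identities in \eqref{rho} therefore gives
\[
\partial\db\dot\rho=\dot h,\qquad (\nabla\partial\dot\rho)(X,Y)=\partial\rho(X\circ Y)=\tfrac1aB(X,Y).
\]
So $\Hess\dot\rho=2\dot g+\frac2a\re B$. Since $L_\xi g=-\frac12\Hess\dot\rho$, the first formula follows.

On a K\"ahler manifold, $L_{\grad f}\,\Omega$ is four times the $(1,1)$-form with potential $f$, normalized so that $\Omega$ has potential $\rho$. Hence $L_\xi\Omega=-\dot\Omega$.

Finally, by \eqref{rho} and \eqref{xi},
\[
\dot\rho=\frac{\dot h(E,E)}{a^2}-\frac{2\rho}{a},\qquad
\xi\rho=\frac\rho a-\frac{\dot h(E,E)}{a^2},
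\]
so $\DD\rho=-\rho/a$. The inequalities come from Theorem~\ref{strain}.
\end{proof}

\section{Staying away from the hyperplanes}

The manifold $V^\circ$ is incomplete, so we still have to rule out a trajectory running into the arrangement. Let $\delta_a(z)$ be the $g_a$-distance from $z$ to the union of the hyperplanes.

\begin{lemma}\label{upper}
Given $R>0$ and $a_0>0$, there is a constant $C$ such that $\dot h\le Ch$ whenever $|z|\le R$ and $a_0\le a\le1$.
\end{lemma}

\begin{proof}
Fix $a$, and let $Y,Z$ be local parallel fields for $\nabla^a$. Differentiate the identity $\partial_Xh_b(Y,Z)=h_b(\nabla^b_XY,Z)$ at $b=a$. This gives $\partial_X\dot h(Y,Z)=h(X\circ Y,Z)$, which is holomorphic when $X$ is. So the entries of $K$ in a parallel orthonormal frame are pluriharmonic, and the largest eigenvalue $k$ of $K$ is plurisubharmonic on $V^\circ$.

Fix $X\in V^\circ$, and take $T$ so large that the compact set $Q=\{z+xX:|z|\le R,\ |x|=T\}$ lies in $V^\circ$. For a dense set of $z$, the line $z+xX$ meets the hyperplanes at distinct points. Along such a line $k$ is bounded above near these points, by Lemma~\ref{normal}. The maximum principle gives $k(z)\le\max_Qk$, and this is bounded for $a\in[a_0,1]$.
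\end{proof}

\begin{lemma}\label{nearest}
Let $z\in V^\circ$. A point of the arrangement nearest to $z$ for $g_a$ lies on only one hyperplane.
\end{lemma}

\begin{proof}
This is clear for $a=1$. Let $a<1$, and suppose that the nearest point lies in a stratum of codimension $k\ge2$. By Theorem~\ref{dbp}, the metric near it is the product of a flat factor and a cone on $\C^k$, singular along an essential arrangement. The minimizing segment arrives along a ray of this cone. Points of the ray near the apex have the apex as a nearest singular point. By scaling, so do all points of the ray.

Develop the ray onto the positive multiples of a unit vector $v$ in a Hermitian space. The exponential map at $tv$ is defined on the ball of radius $t$. These maps fit together to give a holomorphic local isometry $\phi$ from the half-space $\{\re\langle\cdot,v\rangle>0\}$ to the regular part of $\C^k$.

The dilations of the cone form a linear flow with positive exponents, so $\phi$ has polynomial growth. Restrict $\phi$ to the affine complex hyperplane $v+v^\perp$. For each hyperplane $H$ of the transverse arrangement, $\ell_H\circ\phi$ is then a polynomial without zeros, hence a constant. The arrangement is essential, so $\phi$ is constant on $v+v^\perp$. This is impossible when $k\ge2$.
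\end{proof}

\begin{proposition}\label{distance}
If $z(\cdot)$ is a trajectory of $\xi$ defined on $[b,a]$, then
\[
\sqrt{b/a}\ \le\ \frac{\delta_b(z(b))}{\delta_a(z(a))}\ \le\ \sqrt{a/b}.
\]
\end{proposition}

\begin{proof}
Closed balls of radius less than $\delta$ are compact in $V^\circ$, so $\delta$ is lower semicontinuous in the parameter and the point together. It is therefore enough to find, near any given $(a,z)$, a smooth function $r\ge\delta$ with
\begin{equation}\label{barrier}
r=\delta\quad\text{and}\quad|\DD r|\le\frac{r}{2a}\qquad\text{at }(a,z).
\end{equation}
Indeed, $\log\delta$ is then continuous along a trajectory, and its Dini derivatives give the two bounds.

Let $S$ be a shortest segment from $z$ to the arrangement. By Lemma~\ref{nearest} it ends at a point $z_0$ lying on a single hyperplane $H$. Let $N$ be the parallel orthogonal projection of Lemma~\ref{normal}, defined near $z_0$ for all nearby parameters. Continue it to a neighborhood of $S$ and put $r=|Nw|_h$. In flat coordinates, $r$ is the distance to a linear hyperplane.

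By Lemma~\ref{normal}, there is a fixed neighborhood of $z_0$ in which $r$ is positive off $H$, $r$ tends to zero at $H$, and $h$ dominates a constant multiple of $h_1$. A geodesic starting close to $z_0$ in the direction $-Nw$ decreases $r$ at unit speed and remains in this neighborhood. So it leaves $V^\circ$ by the time $r$ reaches zero, and $\delta\le r$ close to $z_0$. On $S$ we also have $r\le\delta$, because $r$ is $1$-Lipschitz and tends to zero at $z_0$. Hence $S$ has direction $-Nw$, and $r=\delta$ on all of $S$. For parameters and points near $(a,z)$, the geodesic in the direction $-Nw$ follows $S$ until it is close to $z_0$. Thus $\delta\le r$ near $(a,z)$.

Now take an interior point $y$ of $S$. Let $L$ be the length of the geodesic near $S$ joining a point near $z$ to a point near $y$. The smooth function $r(y)+L-r(z)$ is nonnegative and vanishes at the given data, so
\[
\DD r(z)=\DD r(y)+\DD L .
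\]
The first variation formula and Proposition~\ref{flow} give $|\DD L|\le L/2a$. Also, $|\DD r(y)|\le|\dot r(y)|+|N\xi(y)|_h$. By \eqref{xi} and Lemma~\ref{normal}, both terms tend to zero as $y\to z_0$. This proves \eqref{barrier}.
\end{proof}

\section{Shrinking cones and spheres}

\begin{theorem}\label{main}
For every family of Dunkl cones and all $0<b\le a\le1$, there is a homeomorphism $F=F_{ba}:V\to V$ with the following properties.
\begin{itemize}
\item[i.] It restricts to a diffeomorphism of $V^\circ$ isotopic to the identity, and $F_{cb}\circ F_{ba}=F_{ca}$.
\item[ii.] $\dfrac ba\,g_a\le F^*g_b\le\dfrac ab\,g_a$ and $F^*\Omega_b=\Omega_a$.
\item[iii.] $\rho_b\circ F=\dfrac ab\,\rho_a$, and $F(\lambda z)=\lambda|\lambda|^{a/b-1}F(z)$ for $\lambda\in\C^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Start a trajectory $z(\cdot)$ at time $a$ and let the time decrease. Suppose that its maximal interval is $(a_0,a]$ with $a_0>0$. By Lemma~\ref{upper}, on each bounded set we have
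\[
C^{-1}h_a\le h_t\le Ch_{a_0}\qquad(a_0\le t\le a).
\]
The first inequality bounds $\rho_t$ from below on the Euclidean unit sphere. Since $t\rho_t(z(t))$ is constant, homogeneity shows that the trajectory is bounded. The second inequality gives $\delta_t\le C'\delta_{a_0}$ on bounded sets. By Proposition~\ref{distance}, $\delta_{a_0}(z(t))$ is then bounded away from zero. So the trajectory remains in a compact subset of $V^\circ$ and can be continued, a contradiction.

The flow from time $a$ to time $b$ thus defines an injective local diffeomorphism $F:V^\circ\to V^\circ$. By Propositions~\ref{flow} and~\ref{distance} it changes $\rho$ and $\delta$ by bounded factors, so it is proper. Since $V^\circ$ is connected, $F$ is onto. This proves (i). Integrating Proposition~\ref{flow} gives (ii) and the first part of (iii). Being bi-Lipschitz, $F$ extends to a homeomorphism of the completions.

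By homogeneity, $K(\lambda z)=K(z)+2\log|\lambda|\Id$. It follows from \eqref{xi} that $\lambda(t)z(t)$ is a trajectory whenever $z(t)$ is one and both $\arg\lambda(t)$ and $t\log|\lambda(t)|$ are constant. This gives the rest of (iii).
\end{proof}

Define the Laplace eigenvalues $\lambda_0\le\lambda_1\le\cdots$ of $\Sigma_a$ by the min-max formula over Lipschitz functions.

\begin{corollary}\label{spheres}
For $0<b\le a\le1$ there is a homeomorphism $\Phi:\Sigma_a\to\Sigma_b$ with constant Jacobian $(b/a)^n$ such that
\[
\frac ba\,d(p,q)\le d(\Phi p,\Phi q)\le d(p,q)\qquad\text{for all }p,q\in\Sigma_a .
\]
Consequently $\lambda_k(\Sigma_a)\le\lambda_k(\Sigma_b)\le(a/b)^2\lambda_k(\Sigma_a)$ for every $k$. In particular, every $\Sigma_b$ is the image of the round sphere $\Sigma_1$ under a contraction that preserves normalized volume.
\end{corollary}

\begin{proof}
Let $\Phi$ be $F$ followed by the metric dilation with factor $\sqrt{b/a}$. By (iii), it preserves the radius and commutes with dilations. By (ii), it multiplies lengths by factors between $b/a$ and $1$, and it multiplies volume in the cone by $(b/a)^n$. Its Jacobian on the unit sphere is therefore also $(b/a)^n$. Composition with $\Phi$ multiplies every Rayleigh quotient by a factor between $(b/a)^2$ and $1$.
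\end{proof}

The map $\Phi$ commutes with multiplication by unit complex numbers, so it also induces a contraction between the quotient metrics on $\mathbb{CP}^{n-1}$. By (i), the infimal length in each free homotopy class of loops in $\Sigma_a\cap V^\circ$ is monotone in $a$. For the braid arrangement these classes are the conjugacy classes of pure braids.

How much room is there for improvement? The first example below shows that the distortion in Theorem~\ref{main} is asymptotically optimal as $a\to0$. The second shows that the weights cannot be increased independently.

\begin{example}
Let $b<a\le1/2$. Among loops at $z$ homotopic to $t\mapsto e^{2\pi it}z$, the least $g_a$-length is $2\sqrt{\rho_a(z)}\sin\pi a$. The lower bound holds because the holonomy of the loop multiplies the developed position by $e^{2\pi ia}$, and it is attained in the line $\C z$. Suppose that a homeomorphism $(V,g_a)\to(V,g_b)$ preserves the origin, the set $V^\circ$ and this central class. If it is $L$-Lipschitz and its inverse is $L'$-Lipschitz, then comparing radii and loops gives $LL'\ge\sin\pi a/\sin\pi b$. Our map has $LL'\le a/b$.
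\end{example}

\begin{example}
For three lines in $\C^2$, the quotient of $\Sigma_a$ by the circle is, after scaling by $2$, the double of a spherical triangle with angles $\theta_j=\pi(1-\kappa_j)$. Let $s_j$ be the side opposite $\theta_j$. Differentiating the law of cosines gives
\[
\frac{\partial s_2}{\partial\theta_1}=\frac{\cos s_3\,\sin\theta_2}{\sin s_2\,\sin\theta_1\sin\theta_3}.
\]
For equal weights and $a$ close to $1$, all three sides are close to $2\pi/3$. Increasing $\kappa_1$ alone then lengthens $s_2$, so two of the singular circles move apart.
\end{example}

\section{Related work on cone metrics and contractions}

Geometric structures on configuration spaces of weighted points go back to Deligne and Mostow \cite{DM}, and Thurston \cite{Th} described their completions as cone-manifolds. Couwenberg, Heckman and Looijenga \cite{CHL} introduced Dunkl systems and followed the signature of the flat Hermitian form along a ray of weights. Panov \cite{Pa} developed polyhedral K\"ahler geometry. The closest earlier result known to us is that of de Borbon and Panov \cite{dBP}, who proved that each individual completion is a polyhedral cone homeomorphic to $\C^n$. For Dunkl cones, Theorem~\ref{main} improves this to a bi-Lipschitz homeomorphism whose constant does not depend on the dimension or on the arrangement. For surfaces, bi-Lipschitz parametrizations controlled by total curvature are due to Bonk and Lang \cite{BL}.

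Milman \cite{Mi} proposed his conjecture as an analogue of Caffarelli's contraction theorem \cite{Ca}, and the passage from contractions to eigenvalues in Corollary~\ref{spheres} is his. Our vector field is the one given by Moser's method \cite{Mo}. The idea of obtaining a contraction by bounding the strain of such a flow appears in the work of Kim and Milman \cite{KM}.

Theorem~\ref{strain} has the same shape as Forni's bound for the first variation of the Hodge norm under the Teichm\"uller flow \cite{Fo}. The density statement in Proposition~\ref{super} is the vanishing of a Hodge number of a middle convolution; such numbers were studied in general by Dettweiler and Sabbah \cite{DS}.

\appendix

\section{Basic results about Dunkl cones}

The following is \cite[Theorems 1.1 and 1.2]{dBP}.

\begin{theorem}\label{dbp}
Let $\nabla=d-\sum A_H\,d\ell_H/\ell_H$ be a flat torsion-free connection on $\C^n$ with a parallel K\"ahler metric $g$. Suppose that for each irreducible intersection $L$, the weight $(\operatorname{codim}L)^{-1}\sum_{H\supset L}\operatorname{tr}A_H$ is less than $1$ and is not an integer.

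Then the completion of $g$ is a polyhedral cone metric on $\C^n$ inducing the usual topology. Near a point of the stratum of an intersection $L$, the metric is holomorphically isometric to the product of $\C^{\dim L}$ and a flat K\"ahler metric on $\C^n/L$. The latter is parallel for the quotient connection formed from the hyperplanes containing $L$.
\end{theorem}

For $\nabla^a$ with $a<1$, all the weights lie in $(0,1-a]$, because $\sum_{H\supset L}c_HP_H\le\Id$. The theorem therefore applies to $\nabla^a$ and to its quotient connections. The dilations of a quotient cone are generated by a linear vector field that is a positive scalar on each irreducible factor \cite[\S3]{dBP}.

We also need a local form that depends smoothly on $a$.

\begin{lemma}\label{normal}
Let $z_0$ lie on the single hyperplane $H$, let $\ell_H(X)\ne0$, and write $\kappa=\kappa_H$. Use coordinates $z'+xX$ near $z_0$, with $z'\in H$. Then the matrix of $h$ is
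\[
M=G^*\bigl(M_0\oplus m\,|x|^{-2\kappa}\bigr)G
\]
with respect to $V=H\oplus H^\perp$. Here $M_0$ and $m$ are positive and smooth in $(z',a)$, while $G$ is holomorphic in $(x,z')$, smooth in $a$, and equal to $\Id$ at $x=0$. The projection $N=G^{-1}P_HG$ is parallel and $h$-orthogonal. Locally uniformly in $(z',a)$, the following hold.
\begin{itemize}
\item[i.] $|Nw|_h$ is $|x|^{1-\kappa}$ times a smooth positive function of $(x,z',a)$.
\item[ii.] $K$ is bounded above.
\item[iii.] $|NKE|_h=O\bigl(|x|^{1-\kappa}\log(1/|x|)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Along each line $z'=\text{const}$, the connection is $\partial_x-\kappa P_H/x$ plus a holomorphic term. Since $0\le\kappa<1$, the operator $j-\kappa\operatorname{ad}P_H$ is invertible for every integer $j\ge1$. Frobenius' method therefore gives a unique gauge transformation $G$, equal to $\Id$ at $x=0$, that removes the holomorphic term. It has the stated dependence on parameters.

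In the new gauge the metric is parallel and invariant under the monodromy $e^{2\pi i\kappa P_H}$. For $a<1$ this forces the displayed form, and $N$ is parallel because it is a spectral projection of the local monodromy. For $a=1$ we have $G=\Id$, and both facts are clear. Smoothness of $M_0$ and $m$ follows by evaluating $M$ at a fixed $x\ne0$.

Since $w\in H$ at $x=0$, we can write $P_HGw=xf$ with $f$ holomorphic. The equation $\nabla_Xw=X$ gives $(1-\kappa)f=P_HX\ne0$ at $x=0$. This proves (i).

In the new gauge,
\[
K=\bigl(M_0^{-1}\dot M_0\oplus(\dot m/m+2c_H\log|x|)\bigr)+\Gamma+\Gamma^\dagger,
\]
where $\Gamma=\dot GG^{-1}$ and $\dagger$ is the adjoint for $h$. The entries of $\Gamma$ are $O(x)$, so its operator norm for $h$ is $O(|x|^{1-\kappa})$. This gives (ii), and together with (i) it gives (iii).
\end{proof}

\section{Proof of Lemma \ref{riesz}}\label{appB}

We use the classical fact that $\Lambda|x|^{2a-2}$ is $c$ times the Dirac mass at the origin, for some $c>0$ \cite[Chapter I]{La}.

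By \eqref{near} and \eqref{far}, the formula $T(\varphi)=\int u\,\Lambda\varphi$ defines a distribution on $\C$. Away from the points $x_H$ it is the function $\Lambda u$, which is nonnegative by Proposition~\ref{super}. Let $\chi_\epsilon$ be a cutoff function at scale $\epsilon$ around $x_H$. For a fixed test function $\varphi$, scaling gives
\[
|\Lambda(\chi_\epsilon\varphi)(x)|\le C\epsilon^{-2a}\bigl(1+|x-x_H|/\epsilon\bigr)^{-2-2a}.
\]
Hence $T(\chi_\epsilon\varphi)=O(\epsilon^{2-2a-2\kappa_H})$, which tends to zero since $\kappa_H<1-a$. It follows that $T(\varphi)\ge0$ whenever $\varphi\ge0$. So $T$ is a positive measure.

Now let $\varphi\ge0$ be a test function, and put $\psi=c^{-1}|x|^{2a-2}*\varphi$. Then $\psi$ is smooth and nonnegative, $\Lambda\psi=\varphi$, and the derivatives of $\psi$ of order $j$ are $O(|x|^{2a-2-j})$. Let $\eta_R(x)=\eta(x/R)$, where $\eta$ is a radially decreasing cutoff function equal to $1$ on the unit disk. For large $R$,
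\[
|\Lambda(\eta_R\psi)(x)-\varphi(x)|\le CR^{-2}\bigl(1+|x|/R\bigr)^{-2-2a}.
\]
When $|x|/R$ is bounded, this follows by applying $\Lambda$ to $(1-\eta_R)\psi$ and scaling. When $|x|/R$ is large, it follows from $\int\eta_R\psi=O(R^{2a})$.

By \eqref{far}, the integral of the right side against $u$ is $O(R^{2a-2})$. Letting $R\to\infty$ and using monotone convergence, we obtain $\int\psi\,dT=\int u\varphi$. By Fubini's theorem, the lemma holds with $\nu=T/(ca^2)$. \qed

\begin{thebibliography}{CHL05}

\bibitem[BL03]{BL}
M.~Bonk and U.~Lang, \emph{Bi-Lipschitz parameterization of surfaces}, Math. Ann. \textbf{327} (2003), 135--169.

\bibitem[Caf00]{Ca}
L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

\bibitem[CHL05]{CHL}
W.~Couwenberg, G.~Heckman, and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 69--161.

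\bibitem[dBP21]{dBP}
M.~de Borbon and D.~Panov, \emph{Polyhedral K\"ahler cone metrics on $\C^n$ singular at hyperplane arrangements}, arXiv:2106.13224.

\bibitem[DM86]{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 5--89.

\bibitem[DS13]{DS}
M.~Dettweiler and C.~Sabbah, \emph{Hodge theory of the middle convolution}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 761--800.

\bibitem[For02]{Fo}
G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. (2) \textbf{155} (2002), 1--103.

\bibitem[KM12]{KM}
Y.-H. Kim and E.~Milman, \emph{A generalization of Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann. \textbf{354} (2012), 827--862.

\bibitem[Lan72]{La}
N.~S. Landkof, \emph{Foundations of modern potential theory}, Springer-Verlag, 1972.

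\bibitem[Mil18]{Mi}
E.~Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory \textbf{8} (2018), 669--714.

\bibitem[Mos65]{Mo}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Pan09]{Pa}
D.~Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. \textbf{13} (2009), 2205--2252.

\bibitem[Thu98]{Th}
W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\end{thebibliography}

\end{document}
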